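\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title[Milnor invariants and quasi-concordance]
{Milnor's isotopy invariants are complete for quasi-concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong $k$-quasi-concordance is an immersed concordance whose
double points are engulfed in $k$ nested balls, each meeting only one
sheet of the next larger ball. Melikhov and Repov\v{s} introduced this
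condition in order to approximate topological isotopy. We show that,
in the locally flat category, finitely many Milnor invariants
determine an $n$-component string link up to strong
$k$-quasi-concordance, for all $n$ and $k$. The classes therefore form
a finitely generated nilpotent group. As a corollary, all Milnor
invariants of a link vanish if and only if, for every $k$, its
components lie in disjoint subsets of the $4$-ball in which they can be
contracted $k$ times in succession. The main step is to slice a link
apart from cone points whose links have vanishing Milnor invariants up
to an arbitrarily prescribed function of their number of components.
The proof combines claspers, the Hirsch--Plotkin theorem, and
Freedman's embedding theorem for nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ov{\mu}_L(I)$ denote the Milnor invariants of an $n$-component
link $L$ in $S^3$ \cite{Milnor,Milnor2}. We write $|I|$ for the length
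of the sequence $I$ and $r(I)$ for the largest multiplicity of an index
in $I$. These invariants are preserved by topological isotopy
\cite{Milnor2} and by concordance, even when the concordance is not
locally flat \cite{St,Cas}. For small $r$, their vanishing means that
$L$ can be undone by moves each of which involves a single component.

\begin{thm}[{\cite{Milnor}, \cite{Y1}}]\label{known}
A link $L$ is link-homotopic (resp.\ self $\Delta$-equivalent) to a
trivial link exactly when $\ov{\mu}_L(I)=0$ for all $I$ with $r(I)=1$
(resp.\ $r(I)\leq2$).
\end{thm}

Both relations are far coarser than isotopy. Melikhov and Repov\v{s}
\cite{MR1} identified the property of a homotopy that is close to an
isotopy. Suppose that a singular link $f$ has one double point $B_0$.
They ask for balls $B_1,\dots,B_k$ in $S^3$ and arcs $J_0,\dots,J_k$ in
the domain of $f$ such that
\begin{equation}\label{nest}
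f^{-1}(B_j)\subset J_j\quad(j\leq k),\qquad
B_j\cup f(J_j)\subset B_{j+1}\quad(j<k).
\end{equation}
These are the first $k$ steps of the Penrose--Whitehead--Zeeman
engulfing trick. A generic homotopy whose singular links have this
property is a \emph{strong $k$-quasi-isotopy}. For each $k$, every
generic homotopy sufficiently close to a given topological isotopy is
of this kind \cite[Theorem 1.3]{MR1}. The same paper defines strong
$k$-quasi-concordance for PL maps \cite[\S1.5, Remark (ii)]{MR1}. We
use the following locally flat version, and drop the word `strong'.

\begin{defi}\label{depth}
Let $X$ be a disjoint union of disks and annuli, and let $f$ be a proper
locally flat immersion of $X$ in a $4$-manifold, with finitely many
transverse interior double points. Every such $f$ \emph{has depth $-1$}.
For $k\geq0$, we say that $f$ \emph{has depth $k$} if its double points
lie in the interiors of finitely many disjoint locally flat $4$-balls,
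with boundaries transverse to $f$, such that for each of these balls $B$,\\
(1) $f^{-1}(B)$ is a union of disjoint disks in a single component of $X$, and\\
(2) the restriction $f^{-1}(B)\to B$ has depth $k-1$.\\
A \emph{$k$-quasi-concordance} of links or string links is an immersed
concordance of depth $k$. A link is \emph{$k$-quasi-slice} if it bounds
an immersion of disks in $B^4$ of depth $k$.
\end{defi}

Depth $0$ means that distinct components are disjoint. In depth $k$,
every double point has balls and disks as in (\ref{nest}). Locally flat
concordances and traces of strong $k$-quasi-isotopies are
$k$-quasi-concordances. Our main result says that Milnor invariants are
the only obstruction to carrying out any finite number of steps of the
engulfing trick.

\begin{thm}\label{main}
For all $n$ and $k$ there is an integer $q=q(n,k)$ such that the
following hold for $n$-component string links $L$ and $L'$.\\
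{\rm(1)} If $\mu_L(I)=\mu_{L'}(I)$ whenever $|I|\leq q$, then $L$ and
$L'$ are $k$-quasi-concordant.\\
{\rm(2)} If $L$ and $L'$ are $k$-quasi-concordant, then
$\mu_L(I)=\mu_{L'}(I)$ whenever $|I|\leq k$.\\
In particular, $L$ and $L'$ have the same Milnor invariants if and only
if they are $k$-quasi-concordant for every $k$.
\end{thm}

\begin{cor}\label{group}
The $k$-quasi-concordance classes of $n$-component string links form a
finitely generated nilpotent group.
\end{cor}

For links in $S^3$ we obtain a counterpart of Theorem~\ref{known} with
no restriction on $r$. Say that $L=K_1\cup\dots\cup K_n$ is
\emph{$k$-split in $B^4$} if there are compact ANRs
\[K_i\subset P_i^0\subset P_i^1\subset\dots\subset P_i^k\subset B^4
\qquad(i=1,\dots,n)\]
such that $P_1^k,\dots,P_n^k$ are disjoint, $P_i^k\cap S^3=K_i$, and each
inclusion $P_i^j\to P_i^{j+1}$ is null-homotopic. This is a
$4$-dimensional analogue of the notions of $k$-splitting and
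$k$-contractibility discussed in \cite{MR2}.

\begin{cor}\label{char}
For a link $L$ in $S^3$ the following are equivalent.\\
{\rm(1)} All Milnor invariants of $L$ vanish.\\
{\rm(2)} $L$ is $k$-quasi-slice for every $k$.\\
{\rm(3)} $L$ is $k$-split in $B^4$ for every $k$.
\end{cor}

The next theorem has no vanishing hypothesis. It compares
quasi-concordance with Habiro's $C_t$-equivalence.

\begin{thm}\label{closed}
For all $n$ and $k$ there is an integer $t$ such that any two
$C_t$-equivalent $n$-component links are $k$-quasi-concordant.
\end{thm}

\begin{rem}
(1) The substance of Theorem~\ref{main} is part (1). Part (2) is a
variant of Stallings' theorem \cite{St}. For $k$-quasi-isotopy, the
invariance of Milnor invariants of length $\leq2k+3$ is proved in
\cite{MR2}.\\
(2) Yasuhara \cite{Y2} classified string links up to self
$\Delta$-moves and concordance by the invariants with $r\leq2$. Without
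a bound on $r$, the vanishing of Milnor invariants has been described by
surfaces of positive genus (Igusa and Orr \cite{IO}, and recently Ionin,
Ivanov, Kuzminskiy and Mikhailov \cite{IIKM} for all lengths at once)
and by Whitney towers (Conant, Schneiderman and Teichner
\cite{CST2,CST3}). These results do not provide the nested balls of
(\ref{nest}). We use the results on Whitney towers as input. The
higher-order Arf invariants that occur in them do not occur in
Theorem~\ref{main}, because of Lemma~\ref{bing}.\\
(3) Melikhov and Repov\v{s} proved that any quotient of the link group
which is functorially invariant under $k$-quasi-isotopy is nilpotent
\cite[Corollary 3.7]{MR1}. Corollary~\ref{group} gives nilpotence for
the classes of string links themselves, once concordance is allowed.\\
(4) Our proof needs locally flat topological concordance. We do not
obtain the smooth statement, and we do not settle the $3$-dimensional
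problems on quasi-isotopy in \cite[Problem 1.5]{MR1} and \cite{Mel}. We
have not estimated $q(n,k)$.
\end{rem}

All of these results come from the following theorem and its companion,
Theorem~\ref{step}.

\begin{thm}\label{cone}
Let $\varphi\colon\N\to\N$ be any function. For each $n$ there is an
integer $q$ with the following property. If the Milnor invariants of
length $\leq q$ of an $n$-component link vanish, then the link bounds
disjoint singular disks in $B^4$ which are locally flat and embedded
except at finitely many cone points, and each cone point is the cone on
a link, say with $s$ components, whose Milnor invariants of length
$\leq\varphi(s)$ vanish.
\end{thm}

A self $C_{s-1}$-move gives a cone point whose link has $s$ components
and vanishing Milnor invariants of length $\leq s-1$. Such moves are
obtained from $C_t$-moves by the pigeonhole principle \cite{FY}. The link
of this cone point is homotopically essential, so the construction
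cannot be repeated inside it. Theorem~\ref{cone} can be repeated, because
$\varphi$ is arbitrary.

To prove it, we first add cone points until the exterior of the disks
has nilpotent fundamental group. We then add further cone points to
remove the intersection numbers that obstruct surgery, and apply
Freedman's theorem. The idea of improving a fundamental group by adding
singularities is due to Casson \cite{Cas2}. It was combined with surgery
or disk embedding, in the study of link-homotopy, by Bartels and Teichner
\cite{BT} and by Schneiderman and Teichner \cite{ST}. Our use of the
Hirsch--Plotkin theorem parallels the use of Baer's theorem in \cite{MR1}.

\section{Claspers and gropes}

We refer to \cite{H} for claspers. A \emph{$C_t$-move} is surgery along
a simple linear tree clasper with $t+1$ leaves. These moves generate
\emph{$C_t$-equivalence}. Together with smooth concordance they generate
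\emph{$C_t$-concordance}. For a group $\pi$ we write
$[g,h]=ghg^{-1}h^{-1}$, $\gamma_1\pi=\pi$ and
$\gamma_{j+1}\pi=[\pi,\gamma_j\pi]$.

\begin{defi}
A \emph{linear grope of class $p\geq2$} is a union
$G=G^1\cup\dots\cup G^{p-1}$ of once-punctured tori, its \emph{stages},
where $G^j$ carries a symplectic pair of curves $\alpha_j,\beta_j$ and
$\partial G^{j+1}$ is identified with $\alpha_j$. Its boundary is
$\partial G=\partial G^1$.
\end{defi}

Note that $\alpha_j$ represents an element of $\gamma_{p-j}\pi_1G$.

\begin{lem}[{cf.\ \cite{H,CT}}]\label{gropes}
Let $L'$ be obtained from $L$ by one $C_{2p-1}$-move, $p\geq2$. Then
there are disjoint embedded linear gropes $G_1,G_2$ of class $p$ in
$S^3\setminus L$ with the following property. One crossing change between
$\partial G_1$ and $\partial G_2$, performed in $S^3\setminus L$, turns
these curves into a Hopf link, and $0$-framed surgery on this Hopf link
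takes $(S^3,L)$ to $(S^3,L')$.
\end{lem}

\begin{proof}
The tree has $2p$ leaves. Its middle edge separates it into two rooted
linear trees with $p$ leaves each, which lie in disjoint balls. We use
the standard correspondence between rooted tree claspers and gropes
\cite{CT}. A node with two adjacent leaves can be exchanged for a single
leaf, namely the boundary of a punctured torus whose symplectic curves
are the two old leaves, without changing the result of surgery. Doing
this $p-1$ times in each ball, we obtain a basic clasper whose leaves are
$0$-framed unknots in disjoint balls and bound the gropes $G_1$ and
$G_2$. The framed link associated with a basic clasper is obtained by
clasping its two leaves along its edge. Here it is a $0$-framed Hopf
link.
\end{proof}

We say that a link is \emph{of Bing type} if it is obtained from a knot
by iterated untwisted Bing doubling (possibly no times), followed by
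band sums between distinct components and the addition of split trivial
components. If $L$ and $A$ are $n$-component links, $L\#A$ denotes the
closure of a product of string links with closures $L$ and $A$. It is a
componentwise band sum.

\begin{lem}[{\cite{CST1,CST2,CST3}}]\label{towers}
Suppose that the Milnor invariants of $L$ of length $\leq2t$ vanish.
Then there are links $A_1,\dots,A_l$ of Bing type such that
$L\#A_1\#\cdots\#A_l$ is $C_t$-concordant to a trivial link.
\end{lem}

\begin{proof}
We recall the results used. The links that bound twisted Whitney towers
of order $m$ in $B^4$, modulo twisted Whitney tower concordance of order
$m+1$, form an abelian group under band sum. Its zero class consists of
the links that bound towers of order $m+1$ \cite{CST1}. The Milnor
invariants of length $m+2$ define a homomorphism on this group. Its
kernel is trivial unless $m\equiv2\pmod4$. In that case the kernel is
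generated by elements of order at most $2$, represented by boundary links
of Bing type built from the figure-eight knot \cite{CST2}.

Every link bounds a tower of order $0$, and adding boundary links
preserves our hypothesis on $L$. Apply the results above for
$m=0,\dots,2t-2$. We find that some $L\#A_1\#\cdots\#A_l$ bounds a
twisted Whitney tower of order $2t-1$. Its Whitney disks of order
$\leq t-1$ are framed, so discarding the others leaves a framed Whitney
tower of order $t-1$. By the main theorem of \cite{CST3}, a link that
bounds such a tower is $C_t$-concordant to a trivial link.
\end{proof}

\section{Milnor invariants}

Let $F_n$ be the free group on $x_1,\dots,x_n$, and let $PB_n$ be the pure
braid group. For a string link $L$, let $\cl(L)$ be its closure and
$\ov{L}$ its reflection in a horizontal plane, which is its inverse up
to concordance. The stacking product is written $*$. The following facts
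are standard.

\begin{lem}[{\cite{Milnor2,HL}}]\label{facts}
{\rm(1)} The Milnor invariants of length $\leq q$ of an $n$-component link
vanish if and only if its group has a homomorphism to
$F_n/\gamma_{q+1}F_n$ that sends a meridian of the $i$th component to
$x_i$ for each $i$.\\
{\rm(2)} The Artin representation $\mathcal{A}_q$ maps the monoid of
$n$-component string links onto a group of automorphisms of
$F_n/\gamma_{q+1}F_n$ that act trivially on the abelianization. Two string
links $L,L'$ have the same Milnor invariants of length $\leq q$ if and only
if $\mathcal{A}_q(L)=\mathcal{A}_q(L')$. This holds if and only if the
invariants of $\cl(L*\ov{L'})$ of length $\leq q$ vanish.\\
{\rm(3)} The closure of a braid in $\gamma_cPB_n$ has vanishing Milnor
invariants of length $\leq c$. All Milnor invariants of a boundary link
vanish.
\end{lem}

The vanishing in (1) is not affected by mirror images or by reversing
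components. The next two lemmas give the easy directions of our results.

\begin{lem}\label{split}
A $k$-quasi-slice link is $k$-split in $B^4$.
\end{lem}

\begin{proof}
Let $f$ be an immersion of disks $D_1,\dots,D_n$ of depth $k$. Unwinding
Definition~\ref{depth} gives families of disjoint balls of levels
$k,k-1,\dots,0$, level $k$ being outermost. Let $P_i^j$ be the union of
$f(D_i)$ and the balls of level $j$ that meet it. These balls contain all
double points of $f|_{D_i}$. So $P_i^j$ is homotopy equivalent to a disk
with finitely many points identified, and hence to a wedge of circles.

The group $\pi_1P_i^j$ is normally generated by loops that run in $D_i$
from one sheet of a ball $B$ of level $j$ to another, and return inside
$B$. If $j<k$, all sheets of $B$ lie in one sheet of a ball $B'$ of level
$j+1$. These loops can therefore be taken inside $B'$. Hence
$P_i^j\to P_i^{j+1}$ is null-homotopic.
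\end{proof}

\begin{lem}\label{necessity}
If $L$ is $k$-split in $B^4$, then its Milnor invariants of length
$\leq k$ vanish.
\end{lem}

\begin{proof}
We may assume $k\geq1$. Put $P^j=\bigcup_iP_i^j$ and
$Y_j=B^4\setminus P^j$, so that $S^3\setminus L\subset Y_{j+1}\subset Y_j$.
Fix meridians $m_1,\dots,m_n$ in $S^3\setminus L$. Alexander duality gives
natural isomorphisms $H^2(Y_j)\cong H_1(P^j,L)$. The latter group is a
quotient of $H_1(P^j)$. Hence $H^2(Y_j)\to H^2(Y_{j+1})$ is zero.

For $1\leq j\leq k$ we construct
$\rho_j\colon\pi_1Y_j\to F_n/\gamma_{j+1}F_n$ with $\rho_j(m_i)=x_i$. The
map $\rho_1$ is given by linking numbers with null-homotopies of the
$K_i$ in $P_i^1$. The obstruction to lifting $\rho_j$ to the central
extension $F_n/\gamma_{j+2}F_n$ lies in $H^2(Y_j;C)$, where
$C=\gamma_{j+1}F_n/\gamma_{j+2}F_n$ is free abelian of finite rank. So a
lift exists on $\pi_1Y_{j+1}$. Multiplying it by a homomorphism to $C$
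that factors through $\rho_1$, we can arrange that it sends $m_i$ to
$x_i$. This is $\rho_{j+1}$. Now restrict $\rho_k$ to the link group and
apply Lemma~\ref{facts}~(1).
\end{proof}

\section{Surfaces with cone points}

\begin{defi}
A \emph{cone surface} $\Sigma$ in a compact oriented $4$-manifold $W$ is
a proper map of a compact oriented surface that is a locally flat
embedding outside finitely many disjoint locally flat $4$-balls in the
interior of $W$. In each of these balls, it consists of finitely many
disks which form the cone on a tame link. The centers of the balls are the
\emph{cone points}. A \emph{component} of $\Sigma$ means a component of the
domain. A cone point \emph{has type $(s,c)$} if its link has $s$ components
and vanishing Milnor invariants of length $\leq c$.

Given $\varphi\colon\N\to\N$, a cone point is \emph{$\varphi$-admissible}
if all its sheets belong to one component of $\Sigma$ and it has type
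$(s,\varphi(s))$ for some $s$. Two links are \emph{$\varphi$-concordant} if
corresponding components are joined by the annuli of a cone surface in
$S^3\times[0,1]$ whose cone points are all $\varphi$-admissible.
\end{defi}

This is an equivalence relation, and concordant links are
$\varphi$-concordant. In the rest of this section $W$ is smooth and
connected, and $\Sigma$ is smooth away from its cone points. The
\emph{exterior} $E$ of $\Sigma$ is obtained from $W$ by removing the open
balls and an open tubular neighborhood of the rest of $\Sigma$. We call
$\pi=\pi_1E$ the \emph{group} of $\Sigma$. A \emph{meridian} is any
conjugate of a positively oriented normal circle.

\begin{lem}\label{relation}
Let $H\subset\pi$ be generated by meridians $z_1,\dots,z_r$, and let
$c\geq1$. Then we can add finitely many cone points of type $(r+2,c)$ to
$\Sigma$ so that its group becomes the quotient of $\pi$ by the normal
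closure of $\gamma_{c+1}H$. The domain of $\Sigma$ is unchanged, meridians
go to meridians, and the new cone points involve only the components to
which $z_1,\dots,z_r$ belong. The modification can be made to miss any
given compact $2$-complex in $E$.
\end{lem}

\begin{proof}
We begin with a local construction for a braid $b\in PB_s$. Consider the
flat disks $\{p_1,\dots,p_s\}\times D^2$ in $D^2\times D^2$. Remove two
small open disks $d_1,d_2$ from the second factor. Choose a smooth map
from the resulting pair of pants to the ordered configuration space of
$s$ points in a smaller disk $D'\subset\mathrm{int}\,D^2$. We require it to
equal $(p_1,\dots,p_s)$ near the outer boundary, and to have monodromies
$b$ and $b^{-1}$ around $d_1$ and $d_2$. Take its graph and cone it off in
the balls $D'\times\ov{d_1}$ and $D'\times\ov{d_2}$. We obtain $s$ disks
with the same boundary as the flat ones and with two cone points, whose
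links are the closures of $b$ and $b^{-1}$.

Over the pair of pants, the exterior is a bundle of punctured disks, with
a section in $\partial D^2$. The rest of the exterior kills the loops in
this section. So the group of the local model is
\[\langle x_1,\dots,x_s\mid b(x_j)=x_j\ (j=1,\dots,s)\rangle,\]
where $b$ acts by its Artin automorphism.

Now let $y_1,\dots,y_s\in\pi$ be meridians or their inverses. Represent
them by arcs from the base point to distinct points of $\Sigma$. A
regular neighborhood of these arcs is a ball that meets $\Sigma$ in $s$ flat
disks, and we can identify it with $D^2\times D^2$ so that $x_j$ represents
$y_j$. By general position the ball misses a given $2$-complex in $E$.
Insert the local model in this ball. By van Kampen's theorem, the effect
on $\pi$ is to impose the relations $b(x_j)=x_j$, with $y_1,\dots,y_s$
substituted for $x_1,\dots,x_s$.

We apply this to
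\[(y_1,\dots,y_{r+2})=(z_1,\dots,z_r,z,z^{-1}),\qquad z\in\{z_1,\dots,z_r\}.\]
For $w\in\gamma_cF_r$, take the braid in $\gamma_cPB_{r+1}$ whose last strand
travels along $w$ while the others stay fixed. Doubling the last strand
is a homomorphism, so it gives a braid $b\in\gamma_cPB_{r+2}$. Modulo the
relation $x_{r+1}x_{r+2}=1$, the automorphism $b$ fixes $x_1,\dots,x_r$, and
it conjugates $x_{r+1}$ and $x_{r+2}$ by $w^{\pm1}$. So the only relation
imposed on $\pi$ is
\[[w(z_1,\dots,z_r),z]=1.\]
By Lemma~\ref{facts}~(3), both new cone points have type $(r+2,c)$.
Finally let $w$ range over the simple commutators of weight $c$ in
$x_1,\dots,x_r$, and let $z$ range over $z_1,\dots,z_r$. These finitely
many relators normally generate $\gamma_{c+1}H$ in $H$.
\end{proof}

Let $\lambda\colon\pi_2E\times\pi_2E\to\Z\pi$ be the equivariant
intersection form. It is Hermitian for the involution $\ov{g}=g^{-1}$,
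and we take it to be linear in the first variable. The next lemma shows
that cone points can also be used to change intersection numbers. As in
Lemma~\ref{relation}, the number of sheets is independent of $c$.

\begin{lem}\label{spheres}
Let $z_1,\dots,z_r\in\pi$ be meridians of one component of $\Sigma$, let
$c\geq1$, and let
\[a=(z_{j_0}-1)(z_{j_1}-1)\cdots(z_{j_c}-1)\in\Z\pi,\qquad
j_0,\dots,j_c\in\{1,\dots,r\}.\]
Then, inside a $4$-ball that misses any given compact $2$-complex in $E$,
we can add finitely many cone points of type $(r+3,c)$ to that component
so that the following hold. The new group is a quotient of $\pi$, and the
part of the new exterior in the ball contains immersed spheres $S$ and $U$
with
\[\lambda(S,S)=\lambda(U,U)=0,\qquad\lambda(S,U)=a.\]
\end{lem}

\begin{proof}
As in the previous proof, choose a ball $D^2\times D^2$ that meets $\Sigma$
in $r$ flat disks with meridians $x_j=z_j$. We will modify these disks so
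that their group is still generated by $x_1,\dots,x_r$, and construct $S$
and $U$ in their exterior. The lemma then follows from van Kampen's
theorem and the naturality of $\lambda$.

Divide the second factor into half-disks $D_+$ and $D_-$, and let $\rho$ be
the reflection of $D^2\times D^2$ that interchanges them. We put the base
point and the loops $x_j$ in the fiber over the center, so that $\rho$
fixes them.

First work in $D^2\times D_+$. Let $U$ be a small unknotted $2$-sphere away
from the flat disks, and regard it for the moment as another component of
the surface. The group is then $F_r*\langle u\rangle$, where $u$ is a
meridian of $U$. Apply Lemma~\ref{relation} to
\[H=\langle x_1,\dots,x_r,\ ux_{j_c}u^{-1}\rangle.\]
Its $r+1$ generators are meridians of the disks. So the new cone points have
type $(r+3,c)$, and $U$ is untouched. Since $[x_{j_c},u]\in H$, the element
\[v=[x_{j_0},[x_{j_1},\dots,[x_{j_{c-1}},[x_{j_c},u]]\dots]]\]
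lies in $\gamma_{c+1}H$. It is therefore null-homotopic in the complement of
$U$ and the modified disks.

The normal closure of $u$ in $F_r*\langle u\rangle$ is free on the elements
$gug^{-1}$ with $g\in F_r$. Its abelianization is the module $\Z F_r$, on
which taking the commutator with $x_j$ acts as multiplication by $x_j-1$.
Hence
\[v=\prod_lg_lu^{\varepsilon_l}g_l^{-1},\qquad
\sum_l\varepsilon_lg_l=(x_{j_0}-1)\cdots(x_{j_c}-1),\]
with $g_l\in F_r$ and $\varepsilon_l=\pm1$. Now return $U$ to the exterior.
This kills $u$, so the group of the modified disks is generated by the $x_j$.
Closing up the null-homotopy of $v$ with meridian disks of $U$, we get a
sphere $S_0$ with $\lambda(S_0,U)=\sum_l\varepsilon_lg_l=a$. Clearly
$\lambda(U,U)=0$.

We have no control over $\lambda(S_0,S_0)$. To cancel it, make the mirror
image modification in $D^2\times D_-$. Then $\rho$ is an orientation
reversing diffeomorphism of the exterior in $D^2\times D^2$, and it induces
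the identity on the fundamental group. So
$\lambda(\rho S_0,\rho S_0)=-\lambda(S_0,S_0)$. The sphere $\rho S_0$ is
disjoint from $S_0$ and $U$. Thus $S=S_0+\rho S_0$ is as required.
\end{proof}

We now determine what the relations of Lemma~\ref{relation} can achieve.
Fix $\varphi$. Let $\pi$ be a finitely generated group that is normally
generated by $m_1,\dots,m_n$. Denote by $R(\pi)$ the normal subgroup generated
by all the subgroups
\begin{equation}\label{rel}
\gamma_{\varphi(s+2)+1}\langle z_1,\dots,z_s\rangle,
\end{equation}
where $s\geq1$ and $z_1,\dots,z_s$ are conjugates of one and the same $m_i$.

\begin{lem}\label{nilpotent}
There are integers $c_0$ and $r_0$, depending only on $n$ and $\varphi$, such
that\\
{\rm(1)} $\gamma_{c_0+1}(\pi/R(\pi))=1$, and\\
{\rm(2)} the normal closure of each $m_i$ in $\pi/R(\pi)$ is generated by $r_0$
conjugates of $m_i$.\\
Moreover, finitely many of the subgroups {\rm(\ref{rel})} normally generate
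$R(\pi)$.
\end{lem}

\begin{proof}
In $\pi/R(\pi)$, any finitely many conjugates of $m_i$ generate a nilpotent
group. So the normal closure of $m_i$ is locally nilpotent. By the
Hirsch--Plotkin theorem \cite[12.1.2]{Rob}, a product of locally nilpotent
normal subgroups is locally nilpotent. Hence the finitely generated group
$\pi/R(\pi)$ is nilpotent. In particular it is finitely presented, which
gives the last assertion.

This applies to $N=F_n/R(F_n)$, with $m_i=x_i$. Let $c_0$ be the nilpotency
class of $N$. Subgroups of $N$ are finitely generated, so for some $r_0$ the
normal closure of each $x_i$ is generated by $r_0$ conjugates of $x_i$. For
general $\pi$, the elements $m_1,\dots,m_n$ generate the nilpotent group
$\pi/R(\pi)$, because they generate its abelianization. So $x_i\mapsto m_i$
defines a surjection $N\to\pi/R(\pi)$, and (1) and (2) follow.
\end{proof}

\section{Cone points and $C_t$-equivalence}

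We use the following form of Freedman's embedding theorem. See
\cite[\S5.1]{FQ}, and \cite{PRT} for the dual sphere.

\begin{thm}[{\cite{FQ,PRT}}]\label{freedman}
Let $E$ be a connected oriented $4$-manifold whose fundamental group is
finitely generated nilpotent. Suppose that $A,B\in\pi_2E$ satisfy
$\lambda(A,A)=\lambda(B,B)=0$ and $\lambda(A,B)=1$. Then $A$ is represented by
a locally flat embedded sphere with trivial normal bundle, and some immersed
sphere meets it transversely in exactly one point.
\end{thm}

The theorem is usually stated for framed immersions with vanishing Wall
self-intersection number. In an oriented $4$-manifold, the condition
$\lambda(A,A)=0$ gives such a representative after adding local kinks. A
hypothesis on the group cannot be avoided: according to \cite{OAI}, disk
embedding fails for groups that contain a nonabelian free group.

The main result of this section is as follows.

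\begin{thm}\label{step}
For all $n$ and $\varphi$ there is an integer $t$ such that any two
$C_t$-equivalent $n$-component links are $\varphi$-concordant.
\end{thm}

\begin{proof}
Take $c_0$ and $r_0$ from Lemma~\ref{nilpotent}, and put
\[d=\varphi(r_0+3)+1,\qquad e=nd,\qquad p=e+c_0+1,\qquad t=2p-1.\]
It suffices to treat links $L$ and $L'$ that differ by one $C_t$-move. We
proceed in five steps.

\smallskip
{\bf Step 1}: \emph{A concordance in a stabilized $S^3\times[0,1]$.}

Let $G_1,G_2$ be the gropes of Lemma~\ref{gropes}. Attach two $2$-handles to
$S^3\times[0,1]$ along the $0$-framed Hopf link of that lemma in
$S^3\times\{1\}$. The result is
\[W\cong(S^3\times[0,1])\#(S^2\times S^2),\]
and $\Sigma=L\times[0,1]$ is a union of annuli in $W$ from $L$ to $L'$.
Place $G_1$ and $G_2$ in $S^3\times\{1/2\}$. The cores of the handles, extended
by the trace of the crossing change, are embedded disks $D_1$ and $D_2$ in the
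exterior of $\Sigma$ with $\partial D_i=\partial G_i$. They meet transversely
in one point. The torus $D_i\cup G_i^1$ has self-intersection number $0$.

\smallskip
{\bf Step 2}: \emph{Making the group nilpotent.}

Since $W$ is simply connected, the group of $\Sigma$ is normally generated by
meridians $m_1,\dots,m_n$. By Lemmas~\ref{relation} and \ref{nilpotent}, we can
kill the subgroup $R$ of this group by adding finitely many
$\varphi$-admissible cone points, away from the $D_i$ and $G_i$. Write $E$ and
$\pi$ for the new exterior and group. Then $\gamma_{c_0+1}\pi=1$, and the normal
closure $H_i$ of $m_i$ is generated by meridians $z_{i1},\dots,z_{ir_0}$.

Let $\mathfrak{a}\subset\Z\pi$ and $\mathfrak{a}_i\subset\Z H_i$ be the
augmentation ideals. The $H_i$ are normal and generate $\pi$. Hence
$\mathfrak{a}$ is the sum of the two-sided ideals $\Z\pi\,\mathfrak{a}_i$, and
$(\Z\pi\,\mathfrak{a}_i)^d=\Z\pi\,\mathfrak{a}_i^d$. As $e=nd$, we get
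$\mathfrak{a}^e\subset\sum_i\Z\pi\,\mathfrak{a}_i^d$. So every element of
$\mathfrak{a}^e$ is a finite sum of terms
\begin{equation}\label{terms}
\pm ga,\qquad g\in\pi,\quad a=(z_{ij_1}-1)\cdots(z_{ij_d}-1),
\end{equation}
with a single index $i$ in each term.

\smallskip
{\bf Step 3}: \emph{Spheres that are hyperbolic modulo $\mathfrak{a}^e$.}

We claim that there are $A,B\in\pi_2E$ and
$\xi,\eta,\zeta\in\mathfrak{a}^e$ with
\begin{equation}\label{gram}
\lambda(A,A)=\xi+\ov{\xi},\qquad\lambda(B,B)=\eta+\ov{\eta},\qquad
\lambda(A,B)=1+\zeta.
\end{equation}
The curve $\alpha_e$ on the $e$th stage of $G_1$ represents an element of
$\gamma_{p-e}\pi=1$. Discard the stages above the $e$th, and choose an immersed
disk $\Delta$ in $E$ bounded by $\alpha_e$. After boundary twists
\cite[\S1.3]{FQ}, the normal vector field of $\alpha_e$ in $G_1^e$ extends to a
nowhere zero normal field on $\Delta$.

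We now perform the usual surgeries on the grope \cite[Chapter 2]{FQ}. Put
$\Delta_e=\Delta$. For $j=e,\dots,1$, let $\Delta_{j-1}$ be the disk obtained by
cutting $G_1^j$ along $\alpha_j$ and attaching two parallel copies of
$\Delta_j$. Put $A=D_1\cup\Delta_0$. Construct $B$ from $D_2$ and $G_2$ in the
same way, using a disk $\Delta'$. We take $\Delta$ and $\Delta'$ in general
position.

At the $j$th surgery, the two copies of $\Delta_j$ have opposite orientations,
and their paths to the base point differ by a loop along $\beta_j$. So $A$
contains $2^e$ parallel copies of $\Delta$, and the signed sum of the group
elements of these copies has the form
\[\omega=\pm(1-g_1)\cdots(1-g_e)g\in\mathfrak{a}^e,\qquad g,g_j\in\pi.\]
The same is true for the copies of $\Delta'$ in $B$, with a sum
$\omega'\in\mathfrak{a}^e$. Outside these copies, $A$ and $B$ are embedded and
meet only in the point $D_1\cap D_2$.

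Every other intersection or self-intersection of $A$ and $B$ lies near a point
where $\Delta$ or $\Delta'$ meets one of $\Delta$, $\Delta'$, $D_1$, $D_2$ or a
stage of a grope. Near such a point, all $2^e$ copies of a sheet of $\Delta$ or
$\Delta'$ cross a family of parallel sheets. Listing the former sheets first,
we see that the total contribution of these points lies in $\omega\Z\pi$ or in
$\omega'\Z\pi$. The ideal $\mathfrak{a}^e$ is invariant under the involution.
So, for suitable orientations and base paths,
$\lambda(A,B)\in1+\mathfrak{a}^e$, and the Wall self-intersection number of $A$
is represented by some $\xi\in\mathfrak{a}^e$.

Thus $\lambda(A,A)=\xi+\ov{\xi}+\chi$, where $\chi\in\Z$ is the normal Euler
number of $A$. Since $A$ is homologous to $D_1\cup G_1^1$, applying the
augmentation gives $\chi=0$. The same argument applies to $B$. This proves
(\ref{gram}).

\smallskip
{\bf Step 4}: \emph{Removing $\xi$, $\eta$ and $\zeta$.}

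Write $\xi,\eta,\zeta$ as sums of terms (\ref{terms}), and let $\pm ga$ be one of
these terms. Apply Lemma~\ref{spheres} to $z_{i1},\dots,z_{ir_0}$ and $a$, with
$c=d-1=\varphi(r_0+3)$, in a ball disjoint from $A$ and $B$. The new cone points
are $\varphi$-admissible. The spheres $S$ and $U$ are orthogonal to $A$ and $B$.
Replace $(A,B)$ by
\[(A\mp gS+U,\ B),\qquad(A,\ B\mp gS+U),\qquad\text{or}\qquad(A\mp gS,\ B+U),\]
according as the term belongs to $\xi$, $\eta$ or $\zeta$. This deletes the term
from (\ref{gram}) and changes nothing else.

The group has been replaced by a quotient, in which the remaining terms still
have the form (\ref{terms}). So after finitely many repetitions we have annuli
from $L$ to $L'$ in $W$ with only $\varphi$-admissible cone points, whose
exterior has nilpotent fundamental group and contains classes $A,B$ with
\[\lambda(A,A)=\lambda(B,B)=0,\qquad\lambda(A,B)=1.\]

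\smallskip
{\bf Step 5}: \emph{Surgery.}

By Theorem~\ref{freedman}, $A$ is represented by a locally flat sphere with
trivial normal bundle in the exterior. Let $W'$ be the result of surgery on $W$
along this sphere. It still contains the annuli and the balls around their cone
points.

The dual sphere shows that the complement of the embedded sphere in $W$ is
simply connected. Hence so is $W'$. The surgery lowers the Euler characteristic
from $2$ to $0$. Therefore $W'$ becomes a homotopy $4$-sphere when its two
boundary spheres are capped off. By the topological Poincar\'e conjecture and
the annulus theorem in dimension $4$ \cite{FQ}, $W'$ is homeomorphic to
$S^3\times[0,1]$. Orientation preserving homeomorphisms of $S^3$ are isotopic to
the identity, so the annuli give a $\varphi$-concordance from $L$ to $L'$.
\end{proof}

\section{Links with vanishing Milnor invariants}

It remains to deal with the links of Bing type in Lemma~\ref{towers}, and then
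to iterate.

\begin{lem}\label{bing}
If $A$ is of Bing type, then $L\#A$ is $\varphi$-concordant to $L$ for every
$\varphi$.
\end{lem}

\begin{proof}
Consider an iterated Bing double pattern in a solid torus $V$. It has a meridian
disk that meets only one component of the pattern. Indeed, for a single Bing
double there is a meridian disk that misses one component and meets a tubular
neighborhood of the other in two meridian disks. By induction, we may replace
these two by parallel disks that meet only one component of the pattern in that
neighborhood.

Let $s$ be the number of intersection points with such a disk. When $V$ is
unknotted and untwisted in $S^3$, the pattern is a trivial link. The iterated
Bing double of a knot $K$ is obtained from it by cutting $V$ along the disk and
tying in $K$ with framing $0$. This replaces $s$ parallel strands of one
component, inside a ball, by $s$ parallel copies of a knotted arc. The trace of
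this replacement consists of annuli with one cone point. The link of the cone
point consists of $s$ parallel $0$-framed copies of a knot, so it is a boundary
link. Hence the cone point is $\varphi$-admissible for every $\varphi$.

So the iterated Bing double bounds disks in $B^4$ with one $\varphi$-admissible
cone point. A band sum between distinct components joins two of these disks into
one. Hence $A$ also bounds such disks. Attach bands to $L\#A$ to obtain the split
union of $L$ and $A$, and cap off $A$ with these disks. This gives the required
annuli.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
Take $t$ from Theorem~\ref{step} and put $q=2t$. Suppose that the Milnor
invariants of $L$ of length $\leq q$ vanish. By Lemmas~\ref{towers} and
\ref{bing}, $L$ is $\varphi$-concordant to a link that is $C_t$-concordant to a
trivial link. By Theorem~\ref{step}, $L$ is $\varphi$-concordant to a trivial
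link. Cap off the trivial link with disjoint disks.
\end{proof}

\begin{prop}\label{slice}
For all $n\geq1$ and $k\geq-1$ there is an integer $q(n,k)$ such that every
$n$-component link whose Milnor invariants of length $\leq q(n,k)$ vanish is
$k$-quasi-slice.
\end{prop}

\begin{proof}
We use induction on $k$, for all $n$ simultaneously. Every link bounds immersed
disks, so we may take $q(n,-1)=1$. For $k\geq0$, put
\begin{equation}\label{phi}
\varphi(s)=q(s,k-1),
\end{equation}
and let $q(n,k)$ be the integer given by Theorem~\ref{cone}. A link satisfying the
hypothesis then bounds disks whose cone points are $\varphi$-admissible. By
induction, the link of each cone point is $(k-1)$-quasi-slice. Replace each cone
by an immersion of disks of depth $k-1$ in the same ball. Each of these balls
meets only one component, so the resulting immersion has depth $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
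Apply Theorem~\ref{step} to the function (\ref{phi}), and replace the cones as in
the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An immersed concordance from $L$ to $L'$ is an immersion of disks in the $4$-ball
$D^2\times[0,1]\times[0,1]$, whose boundary is the link $\cl(L*\ov{L'})$. So $L$
and $L'$ are $k$-quasi-concordant if and only if this link is $k$-quasi-slice. In
view of Lemma~\ref{facts}~(2), part (1) follows from Proposition~\ref{slice}, and
part (2) from Lemmas~\ref{split} and \ref{necessity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{group}]
The relation is compatible with stacking and is implied by concordance. So the
classes form a group. By Theorem~\ref{main}~(1), this group is a quotient of the
image of $\mathcal{A}_q$ for $q=q(n,k)$. The automorphisms of
$F_n/\gamma_{q+1}F_n$ that act trivially on the abelianization form a finitely
generated nilpotent group. Its subgroups and their quotients are again finitely
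generated nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{char}]
The implications (1)$\Rightarrow$(2), (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1)
are Proposition~\ref{slice}, Lemma~\ref{split} and Lemma~\ref{necessity},
respectively.
\end{proof}

\begin{example}
By Corollary~\ref{char}, every boundary link is $k$-quasi-slice for all $k$. This
includes the untwisted Whitehead doubles of the Borromean rings, and the Bing
double $L$ of the trefoil. The link $L$ is not topologically slice, since a knot
with slice Bing double is algebraically slice \cite{CLR}. Nor can it be made slice
by tying local knots in its components. Indeed, the components of $L$ are
unknotted, so the local knots would have to be slice, and they would not change the
concordance class. Thus being $k$-quasi-slice for every $k$ does not imply being
slice up to local knots. The corresponding question in dimension $3$, whether links
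that are $k$-quasi-isotopic for every $k$ must be PL isotopic, is one of the open
conjectures in \cite{Mel}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BT} A. Bartels and P. Teichner, \emph{All two dimensional links are null
homotopic}, Geom. Topol. 3 (1999).

\bibitem{Cas} A. J. Casson, \emph{Link cobordism and Milnor's invariant}, Bull.
London Math. Soc. 7 (1975).

\bibitem{Cas2} A. J. Casson, \emph{Three lectures on new infinite constructions in
$4$-dimensional manifolds}, in: \`A la recherche de la topologie perdue,
Birkh\"auser, 1986.

\bibitem{CLR} J. C. Cha, C. Livingston and D. Ruberman, \emph{Algebraic and
Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge
Philos. Soc. 144 (2008).

\bibitem{CST1} J. Conant, R. Schneiderman and P. Teichner, \emph{Whitney tower
concordance of classical links}, Geom. Topol. 16 (2012).

\bibitem{CST2} J. Conant, R. Schneiderman and P. Teichner, \emph{Milnor invariants
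and twisted Whitney towers}, J. Topol. 7 (2014).

\bibitem{CST3} J. Conant, R. Schneiderman and P. Teichner, \emph{Clasper
concordance, Whitney towers and repeating Milnor invariants}, arXiv:2005.05381.

\bibitem{CT} J. Conant and P. Teichner, \emph{Grope cobordism of classical knots},
Topology 43 (2004).

\bibitem{FY} T. Fleming and A. Yasuhara, \emph{Milnor's invariants and self
$C_k$-equivalence}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds},
Princeton Univ. Press, 1990.

\bibitem{HL} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's
$\ov{\mu}$ invariants}, Bull. London Math. Soc. 30 (1998).

\bibitem{H} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom.
Topol. 4 (2000).

\bibitem{IO} K. Igusa and K. E. Orr, \emph{Links, pictures and the homology of
nilpotent groups}, Topology 40 (2001).

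\bibitem{IIKM} V. Ionin, S. O. Ivanov, A. Kuzminskiy and R. Mikhailov,
\emph{Pronilpotent completions of groups and concordance theory}, arXiv:2612.34007.

\bibitem{Mel} S. A. Melikhov, \emph{Topological isotopy and finite type invariants},
arXiv:2406.09331.

\bibitem{MR1} S. A. Melikhov and D. Repov\v{s}, \emph{$n$-Quasi-isotopy: I. Questions
of nilpotence}, J. Knot Theory Ramifications 14 (2005); arXiv:math/0103113.

\bibitem{MR2} S. A. Melikhov and D. Repov\v{s}, \emph{$n$-Quasi-isotopy: II.
Comparison}, J. Knot Theory Ramifications 14 (2005); arXiv:math/0103114.

\bibitem{Milnor} J. Milnor, \emph{Link groups}, Ann. of Math. 59 (1954).

\bibitem{Milnor2} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and
topology, Princeton Univ. Press, 1957.

\bibitem{OAI} OpenAI, \emph{A boundary-only obstruction to four-dimensional disk
embedding}, preprint, 2026, github.com/openai/math.

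\bibitem{PRT} M. Powell, A. Ray and P. Teichner, \emph{The $4$-dimensional disc
embedding theorem and dual spheres}, arXiv:2006.05209.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed.,
Springer, 1996.

\bibitem{ST} R. Schneiderman and P. Teichner, \emph{The group of disjoint
$2$-spheres in $4$-space}, Ann. of Math. 190 (2019).

\bibitem{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra
2 (1965).

\bibitem{Y1} A. Yasuhara, \emph{Self delta-equivalence for links whose Milnor's
isotopy invariants vanish}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Y2} A. Yasuhara, \emph{Classification of string links up to self
delta-moves and concordance}, Algebr. Geom. Topol. 9 (2009).

\end{thebibliography}

\end{document}
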